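# The Greedy Triangulation is a 9-Spanner

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the greedy triangulation of a planar point set in general position has spanning ratio at most $9$. The best previous bounds were about $11739.1$ for arbitrary point sets [Bose, Lee, and Smid, 2007] and $17.814$ for points in convex position [Bose, De Carufel, Maheshwari, Miraftab, Smid, and Theocharous, 2026]. Our bound also holds in the presence of constraints.

## 1 Introduction

Let $P$ be a finite set of points in the plane, no three of them collinear. The *greedy triangulation* of $P$ is built by scanning the segments between points of $P$ from shortest to longest, with ties broken arbitrarily, and keeping each segment that crosses none of those kept so far. Weight each edge by its length, and let $d(a,b)$ be the length of a shortest path from $a$ to $b$. The *spanning ratio* is the largest value of $d(a,b)/|ab|$, and a graph with spanning ratio at most $t$ is a *$t$-spanner*. The greedy triangulation has long been known to be a spanner, but the upper and lower bounds on its ratio have been more than three orders of magnitude apart. We bring them within a factor of $4.5$.

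**Theorem 1.** *Every greedy triangulation of $P$ is a $9$-spanner.*

Das and Joseph [4] gave the first constant bound. They showed that greedy triangulations have the *diamond property*, which says that every edge has an empty triangle of a fixed shape on one of its sides. Bose, Lee, and Smid [2] sharpened this approach and extended it to constrained triangulations, obtaining about $11739.1$. Dumitrescu and Ghosh [5] gave a lower bound of $2.0268$. Recently Bose, De Carufel, Maheshwari, Miraftab, Smid, and Theocharous [1] proved an upper bound of $17.814$ for points in convex position, and posed the problem of closing the remaining gap. Theorem 1 improves their bound and does not need convexity. For comparison, Xia [8] bounded the spanning ratio of the Delaunay triangulation by $1.998$, and Mo, Cheng, and Ding [7] lowered this to $1.5949$. See Bose and Smid [3] for a survey.

As in [4], we look for a path from $a$ to $b$ among the triangles crossed by $ab$. As in [1], we do not use the diamond property, but work directly with the fact that every missing edge is crossed by an edge that is no longer. We also average distances over the two endpoints of a crossing edge, a device that appears in [7]. There are three obstacles.

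1. Any number of edges may cross $ab$, so we cannot afford to visit an endpoint of each.
2. These edges may be crowded together and nearly perpendicular to $ab$, so that a long walk makes almost no progress.
3. Without convexity, a segment joining two of their endpoints may leave the triangles crossed by $ab$.

Our induction charges distance *to* the segment $ab$ at rate $21/5$, and distance *along* it at rate $9$. We walk in from both ends while the crossing edges get shorter. When a wide stretch of $ab$ is crossed only by long edges, we split the problem there, and the width of the stretch pays for the two new ends.

Section 2 fixes notation and states the induction. Section 3 proves three geometric lemmas and applies them in a case analysis. Section 4 treats constrained triangulations, and Section 5 lists open problems.

## 2 Preliminaries

Let $T$ be a greedy triangulation of $P$. The only property of the construction that we use is the following standard one (see [1]).

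**Observation 2.** *If $p,q\in P$ and $pq$ is not an edge of $T$, then some edge of $T$ of length at most $|pq|$ crosses $pq$.*

Fix $a,b\in P$, and assume that $ab$ is not an edge. Let $e_1,\dots,e_n$ be the edges of $T$ that cross $ab$, in order from $a$. We call them *doors*. The door $e_k$ has length $t_k$ and meets $ab$ at $x_k$. We also set $e_0=\{a\}$ and $e_{n+1}=\{b\}$, with endpoints $a$ and $b$.

The *sleeve* $S$ is the polygon obtained by gluing the triangles crossed by $ab$ along the doors. Nothing else is glued, so a point of $P$ may occur as more than one vertex of $S$. For $i\le j$, let $S_{ij}$ be the part of $S$ between $e_i$ and $e_j$, with $S_{ii}=e_i$. The *inner doors* of $S_{ij}$ are the doors $e_h$ with $i<h<j$.

A shortest path inside the polygon $S$ is a *geodesic*, and $\sigma$ denotes geodesic distance. We use three standard facts about shortest paths in a polygon (see Lee and Preparata [6]).

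- **(F1)** The geodesic between two points of $S_{ij}$ stays in $S_{ij}$. It is polygonal, and it bends only at endpoints of inner doors of $S_{ij}$.
- **(F2)** A geodesic lies in the convex hull of any path in $S$ with the same ends.
- **(F3)** If $px$ and $xq$ are segments in $S$, then the geodesic from $p$ to $q$ is a convex chain in $\triangle pxq$, and each of its points is joined to $x$ by a segment in $S$.

The next lemma turns paths in $S$ into paths in $T$. The *diameter* of a path is its diameter as a subset of the plane.

**Lemma 3.** *Suppose that all inner doors of $S_{ij}$ have length at least $\tau$. Let $\pi$ be a path in $S$ between vertices $p$ and $q$ of $S_{ij}$. If $\pi$ has diameter less than $\tau$, then $d(p,q)\le|\pi|$.*

*Proof.* Consider a segment of the geodesic from $p$ to $q$. By (F1) it joins two points of $P$, and the only edges of $T$ that cross it are inner doors of $S_{ij}$. By (F2) it is shorter than $\tau$. By Observation 2 it is an edge of $T$. So the geodesic is a path in $T$, and it is no longer than $\pi$. ∎

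Throughout the paper we set
$$K=9,\qquad \kappa=\frac{21}{5},\qquad \mu=\frac67,\qquad \varepsilon(r)=1-\sqrt{1-r^2}\quad(0\le r\le\mu).$$
The function $\varepsilon$ is increasing and convex, with $\varepsilon(0)=0$ and $\varepsilon(\mu)<1/2$. Hence $\varepsilon(r)\le 7r/12$, and $\varepsilon(r_1)+\varepsilon(r_2)\le\varepsilon(r_1+r_2)$ whenever $r_1+r_2\le\mu$.

The induction runs over pairs of vertices, each of which is aimed at a door.

**Definition 4.** Let $0\le i\le k$ and $1\le k\le n$. Let $y$ be an endpoint of $e_i$, and let $r=\sigma(y,x_k)$. The triple $(y,i,k)$ is a *left port* of *radius* $r$ if every inner door of $S_{ik}$ has length at least $\max(t_k,\,r/\mu)$. A *right port* $(z,j,l)$, where $j\ge l$, is defined symmetrically.

The condition is vacuous when $k\le i+1$.

**Proposition 5.** *Let $(y,i,k)$ be a left port of radius $r$, and let $(z,j,l)$ be a right port of radius $r'$, with $k\le l$. Then*
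$$d(y,z)\le \kappa r+K|x_kx_l|+\kappa r'. \tag{$\star$}$$

Applied to the ports $(a,0,1)$ and $(b,n+1,n)$, Proposition 5 gives
$$d(a,b)\le\kappa|ax_1|+K|x_1x_n|+\kappa|x_nb|\le 9|ab|,$$
which is Theorem 1. We prove the proposition by induction on $(j-i)+(l-k)$.

For a vertex $y$ and a door $e=uv$, write $\bar d(y,e)=(d(y,u)+d(y,v))/2$. For two doors $e$ and $e'$, let $\bar d(e,e')$ be the average of the four distances from an endpoint of $e$ to an endpoint of $e'$. These averages satisfy the triangle inequality, since they are expected distances between independently chosen random endpoints.

Each endpoint $u$ of a door $e_m$ gives a port $(u,m,m)$, both left and right, of radius $|ux_m|$. The two radii sum to $t_m$. The induction hypothesis therefore gives
$$\bar d(y,e_m)\le\kappa r+K|x_kx_m|+\kappa t_m/2\qquad\text{for }k\le m<l, \tag{1}$$
$$\bar d(z,e_m)\le\kappa r'+K|x_mx_l|+\kappa t_m/2\qquad\text{for }k<m\le l. \tag{2}$$

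## 3 Analysis

We begin with three lemmas about a part of the sleeve whose inner doors are long. They do not use the induction hypothesis. We state them for the threshold $\tau=1$ and scale the point set before each use.

**Lemma 6.** *Suppose that all inner doors of $S_{ij}$ have length at least $1$, and let $e\in\{e_i,e_j\}$ be a door of length at most $1$. If $y$ is a vertex of $S_{ij}$ with $\sigma(y,e)\le r\le\mu$, then*
$$\bar d(y,e)\le r+\tfrac12+\varepsilon(r).$$

*Proof.* Let $f$ be a point of $e$ with $\sigma(y,f)=\sigma(y,e)$. If $f$ is an endpoint of $e$, then $d(y,f)\le r$ by Lemma 3, and so $\bar d(y,e)\le r+1/2$.

Otherwise the last segment $y'f$ of the geodesic from $y$ to $f$ is perpendicular to $e$. Here $y'$ is a vertex, and $d(y,y')\le\sigma(y,y')$ by Lemma 3. Call an endpoint $v$ of $e$ *close* if $|fv|<1-\varepsilon(r)$. If $v$ is close, then the path $y'fv$ has diameter
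$$\sqrt{|y'f|^2+|fv|^2}<\sqrt{r^2+(1-r^2)}=1,$$
so Lemma 3 gives $d(y,v)\le r+|fv|$.

If both endpoints are close, then $\bar d(y,e)\le r+1/2$. If one is not, then the other endpoint $v$ satisfies $|fv|\le\varepsilon(r)<1/2$, so it is close. We reach $v$ at cost at most $r+\varepsilon(r)$, and we reach the remaining endpoint by following $e$ at an extra cost of at most $1$. Averaging gives the claim. ∎

**Lemma 7.** *Let $e_i$ and $e_j$, with $i<j$, be doors of length at most $1$, and suppose that all inner doors of $S_{ij}$ have length at least $1$. If $w=|x_ix_j|\le\mu$, then*
$$\bar d(e_i,e_j)\le w+1+\varepsilon(w).$$

*Proof.* A shortest path in $S_{ij}$ from $e_i$ to $e_j$ has length at most $w$. If it contains no vertex, then it is a single segment perpendicular to both doors. In that case we slide it parallel to itself, keeping its ends on the doors, until it first contains a vertex. It stays in $S_{ij}$ and its length does not change.

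So there is a vertex $y$ of $S_{ij}$ for which $r_1=\sigma(y,e_i)$ and $r_2=\sigma(y,e_j)$ satisfy $r_1+r_2\le w$. By Lemma 6,
$$\bar d(e_i,e_j)\le\bar d(y,e_i)+\bar d(y,e_j)\le r_1+r_2+1+\varepsilon(r_1)+\varepsilon(r_2)\le w+1+\varepsilon(w).\qquad ∎$$

The third lemma moves a vertex towards a short door, and accounts for the radius that remains.

**Lemma 8.** *Let $i<k$ and $t_k\le1$, and suppose that all inner doors of $S_{ik}$ have length at least $1$. Let $y$ be an endpoint of $e_i$ whose geodesic to $x_k$ is a segment of length $r$, and let $13/21\le R\le r\le\mu$. Then there is an endpoint $y'$ of a door $e_{i'}$, with $i<i'\le k$, such that*
$$\sigma(y',x_k)\le R\qquad\text{and}\qquad d(y,y')+\kappa\,\sigma(y',x_k)\le r-R+\kappa\mu .$$

*Proof.* Write $x=x_k$ and $h=13/21$. Our constants satisfy
$$1+\kappa h=2+\kappa(1-h)=\kappa\mu=18/5. \tag{3}$$

Let $v$ be an endpoint of $e_k$ nearest to $y$ in the plane. If the perpendicular from $y$ to the line of $e_k$ lands on $e_k$, then $|yv|^2\le\mu^2+1/4<1$. Otherwise $|yv|\le r$. Since also $|yx|<1$ and $|xv|<1$, the triangle $\triangle yxv$ has diameter less than $1$. Thus Lemma 3 applies to every path in $S$ that joins two vertices of $S_{ik}$ and stays in this triangle.

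Let $y_1$ be the point of $yx$ at distance $R$ from $x$. Let $v_1$ be the point of $xv$ at distance $\min(h,|xv|)$ from $x$. Let $\pi$ be the geodesic from $y_1$ to $v_1$. By (F3), it lies in $\triangle y_1xv_1$.

*Case 1) $\pi$ bends, or $v_1=v$.* Let $y'$ be the first bend of $\pi$, or $y'=v$ if there is none. By (F1), $y'$ is an endpoint of a door $e_{i'}$ with $i<i'\le k$. Lemma 3, applied to the path $y\,y_1\,y'$, gives $d(y,y')\le r-R+|y_1y'|$. By (F3), $\sigma(y',x)=|y'x|\le\max(R,h)=R$.

The function $\Phi(p)=|y_1p|+\kappa|px|$ is convex. At the corners of $\triangle y_1xv_1$ we have
$$\Phi(y_1)=\kappa R\le\kappa\mu,\qquad \Phi(x)=R\le\kappa\mu,\qquad \Phi(v_1)<1+\kappa h=\kappa\mu .$$
Hence $\Phi(y')\le\kappa\mu$, as required.

*Case 2) $\pi$ is a segment and $v_1\ne v$.* Then $H=|xv|>h$. Lemma 3, applied to the path $y\,y_1\,v_1\,v$, gives $d(y,v)\le r-R+1+(H-h)$. Let $y'$ be the other endpoint of $e_k$, and let $i'=k$. Then $\sigma(y',x)\le1-H<R$. Following $e_k$ from $v$ to $y'$, we get
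$$d(y,y')+\kappa\,\sigma(y',x)\le r-R+2+(H-h)+\kappa(1-H)\le r-R+2+\kappa(1-h).$$
By (3), the right-hand side is $r-R+\kappa\mu$. ∎

We now return to the two ports of Proposition 5. The cases are organized by the following definition.

**Definition 9.** The left port $(y,i,k)$ is *settled* if $i=k$, or if the geodesic from $y$ to $x_k$ is a segment and $r<\mu t_k$. Settled right ports are defined symmetrically.

A pair of indices $\alpha<\gamma$, both between $k$ and $l$ inclusive, is *$\tau$-wide* if

- $t_\alpha\le\tau$ and $t_\gamma\le\tau$,
- all inner doors of $S_{\alpha\gamma}$ have length at least $\tau$, and
- $|x_\alpha x_\gamma|\ge\mu\tau$.

The pair is *wide* if it is $\tau$-wide for some $\tau$.

**Breakdown of the case analysis.**

1. If one of the ports is not settled, then $(\star)$ holds by Lemma 10.
2. Otherwise both ports are settled.
   - (a) If $k=l$, we use Lemma 11.
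   - (b) If $k<l$ and there is a wide pair, we use Lemma 12.
   - (c) Otherwise $k<l$ and there is no wide pair. By symmetry assume that $t_l\le t_k$.
     - (i) If $i=k$, we use Lemma 13.
     - (ii) If $i<k$, scale so that $t_k=1$. Let $m$ be the smallest index with $k<m\le l$ and $t_m\le1$, and let $w=|x_kx_m|$.
       - If $r+w\le\mu$ or $w\le5/21$, we use Lemma 14.
       - Otherwise we use Lemma 15.

These cases are exhaustive. Case 2(a) does not use the induction hypothesis, and it includes the base case. The six lemmas below therefore prove Proposition 5, and with it Theorem 1.

**Lemma 10.** *If one of the ports is not settled, then $(\star)$ holds.*

*Proof.* By symmetry assume that it is the left port, so $i<k$. We find an endpoint $y'$ of a door $e_{i'}$, with $i<i'\le k$, such that
$$d(y,y')+\kappa\,\sigma(y',x_k)\le\kappa r .$$

Suppose that the geodesic from $y$ to $x_k$ bends, and let $y'$ be a bend. By (F1), it is an endpoint of an inner door of $S_{ik}$. Lemma 3 with $\tau=r/\mu$ gives $d(y,y')\le\sigma(y,y')$. Since $\sigma(y,y')+\sigma(y',x_k)=r$, the inequality follows.

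Otherwise $r\ge\mu t_k$. Scale so that $r=\mu$. Then $t_k\le1$, and by Definition 4 the inner doors of $S_{ik}$ have length at least $1$. Lemma 8 with $R=r$ gives $y'$.

In both cases $\sigma(y',x_k)\le r$, so $(y',i',k)$ is a left port. The induction hypothesis applies to it, and $d(y,z)\le d(y,y')+d(y',z)$ gives $(\star)$. ∎

**Lemma 11.** *If both ports are settled and $k=l$, then $(\star)$ holds.*

*Proof.* Scale so that $t_k=1$. By Definition 4, all inner doors of $S_{ij}$ have length at least $1$. If $r+r'<1$, then Lemma 3, applied to the path through $x_k$, gives $d(y,z)\le r+r'$.

Assume that $r+r'\ge1$. The left port is settled, so $\sigma(y,e_k)\le\min(r,\mu)$, and Lemma 6 gives $\bar d(y,e_k)\le r+1$. Likewise $\bar d(z,e_k)\le r'+1$. Hence
$$d(y,z)\le r+r'+2\le3(r+r')\le\kappa(r+r').\qquad ∎$$

**Lemma 12.** *If there is a wide pair, then $(\star)$ holds.*

*Proof.* For each pair, the values of $\tau$ for which it is $\tau$-wide form a closed bounded interval, possibly empty. So there is a largest $\tau$ for which some pair is $\tau$-wide. Among the $\tau$-wide pairs, choose $(\alpha,\gamma)$ with $\gamma-\alpha$ smallest. Scale so that $\tau=1$, and let $W=|x_\alpha x_\gamma|\ge\mu$.

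If no inner door of $S_{\alpha\gamma}$ has length exactly $1$, then $W=\mu$, since otherwise $\tau$ could be increased. Lemma 7 gives $\bar d(e_\alpha,e_\gamma)\le W+1+\varepsilon(W)$.

Otherwise let $e_\beta$ be an inner door of length $1$. By the choice of $(\alpha,\gamma)$, neither $(\alpha,\beta)$ nor $(\beta,\gamma)$ is $1$-wide. So $w_1=|x_\alpha x_\beta|$ and $w_2=|x_\beta x_\gamma|$ are both less than $\mu$. Two applications of Lemma 7 give $\bar d(e_\alpha,e_\gamma)\le W+2+\varepsilon(w_1)+\varepsilon(w_2)$.

In both cases, the bound $\varepsilon(s)\le7s/12$ gives $\bar d(e_\alpha,e_\gamma)\le\frac{19}{12}W+2$. Combining this with (1) and (2),
$$d(y,z)\le\bar d(y,e_\alpha)+\bar d(e_\alpha,e_\gamma)+\bar d(z,e_\gamma)\le\kappa r+\kappa r'+K\big(|x_kx_l|-W\big)+\tfrac{19}{12}W+2+\kappa .$$
This implies $(\star)$, because
$$\left(K-\tfrac{19}{12}\right)W\ge\tfrac{89}{12}\cdot\tfrac67=\tfrac{89}{14}>\tfrac{31}{5}=2+\kappa.\qquad ∎$$

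**Lemma 13.** *If $i=k<l$, then $(\star)$ holds.*

*Proof.* The triple $(y,k,k+1)$ is a left port of radius at most $r+|x_kx_{k+1}|$. Since $\kappa\le K$, the induction hypothesis gives $(\star)$. ∎

For the last two lemmas we are in case 2(c)(ii). The left port is settled, so the geodesic from $y$ to $x_k$ is a segment and $r<\mu$. The inner doors of $S_{km}$ are longer than $1$, and $(k,m)$ is not $1$-wide, so $w<\mu$. By Definition 4 and the choice of $m$, all inner doors of $S_{im}$ have length at least $1$.

**Lemma 14.** *In case 2(c)(ii), if $r+w\le\mu$ or $w\le5/21$, then $(\star)$ holds.*

*Proof.* Let $y'$ be an endpoint of a door $e_{i'}$, with $i\le i'\le k$, and suppose that $\sigma(y',x_k)+w\le\mu$. Then $\sigma(y',x_m)\le\mu$ and $t_m\le1$, so $(y',i',m)$ is a left port. The induction hypothesis gives
$$d(y',z)\le\kappa\,\sigma(y',x_k)+\kappa w+K|x_mx_l|+\kappa r'. \tag{4}$$
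If $r+w\le\mu$, then (4) with $y'=y$ gives $(\star)$.

Otherwise let $R=\mu-w$. Then $R<r$ and $R\ge6/7-5/21=13/21$. Lemma 8 gives a vertex $y'$ with $\sigma(y',x_k)\le R$, so (4) applies to it. Moreover
$$d(y,y')+\kappa\,\sigma(y',x_k)+\kappa w\le r-R+\kappa\mu+\kappa w=(r-R)+\kappa R+2\kappa w\le\kappa r+Kw,$$
since $1\le\kappa$ and $2\kappa\le K$. Together with (4), this gives $(\star)$. ∎

**Lemma 15.** *In case 2(c)(ii), if $r+w>\mu$ and $w>5/21$, then $(\star)$ holds.*

*Proof.* By Lemma 6, Lemma 7, and (2),
$$\begin{aligned}
d(y,z)&\le\bar d(y,e_k)+\bar d(e_k,e_m)+\bar d(z,e_m)\\
&\le\big(r+\tfrac12+\varepsilon(r)\big)+\big(w+1+\varepsilon(w)\big)+\tfrac\kappa2+K|x_mx_l|+\kappa r'.
\end{aligned}$$
So $(\star)$ holds provided that
$$\Psi(r,w)=\tfrac{18}{5}+\varepsilon(r)+\varepsilon(w)-\tfrac{16}{5}r-8w\le0 .$$

The function $\Psi$ is convex. The point $(r,w)$ lies in the quadrilateral defined by $r\le\mu$, $5/21\le w\le\mu$, and $r+w\ge\mu$, so it suffices to check the four corners. Using $\varepsilon(5/21)<0.03$, $\varepsilon(13/21)<0.22$, and $\varepsilon(6/7)<0.5$, we get
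$$\Psi\!\left(\tfrac{13}{21},\tfrac5{21}\right)<3.85-3.88,\qquad \Psi\!\left(\tfrac67,\tfrac5{21}\right)<4.13-4.64,$$
$$\Psi\!\left(0,\tfrac67\right)<4.10-6.85,\qquad \Psi\!\left(\tfrac67,\tfrac67\right)<4.60-9.59 .$$
All four values are negative. ∎

## 4 Constrained Greedy Triangulations

Let $L$ be a set of non-crossing segments with endpoints in $P$, called *constraints*. The *constrained greedy triangulation* starts with $L$ and then scans the remaining segments as before. Two points of $P$ are *visible* to each other if the segment between them crosses no constraint. The *visibility graph* joins all such pairs. The bound of [2] holds in this setting, and so does ours.

**Theorem 16.** *In a constrained greedy triangulation, $d(a,b)\le9|ab|$ for all visible pairs $a,b$. Hence it is a $9$-spanner of the visibility graph.*

*Proof.* Since $a$ and $b$ are visible to each other, no door is a constraint. Observation 2 was used only in Lemma 3, for segments that are crossed by no edge other than a door. If such a segment was rejected, then it was rejected because of a door accepted earlier in the scan, and that door is no longer than the segment. So Lemma 3 still holds, and the rest of the proof is unchanged. For the second statement, apply the first to each edge of a shortest path in the visibility graph. ∎

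The paths we construct stay inside the sleeve. In particular, the greedy triangulation of a simple polygon, no three of whose vertices are collinear, approximates the geodesic distance between any two vertices within a factor of $9$.

## 5 Open Problems

The worst-case spanning ratio of the greedy triangulation lies between $2.0268$ and $9$. We have not determined it, and it remains open even for points in convex position. We do not expect $9$ to be tight, since Lemma 8 charges every step as though the next door could be nearly perpendicular to the direction of travel. It would also be interesting to find a comparable bound for the minimum-weight triangulation, whose edges are not chosen in order of length.
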